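\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\calclayout

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\KO}{{\rm KO}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Al}{\mathfrak{A}}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Finite quotients of hyperbolic and parallelizable manifolds]{Finite quotients of hyperbolic and parallelizable manifolds}
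\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every closed smooth manifold $M$ there is an integer $k$ such that $M\times\rr^k$ is the quotient of an incomplete hyperbolic manifold by a finite group of isometries.
This settles the stable, incomplete form of a question of Gromov.
The same construction shows that every closed smooth manifold of dimension at least three is the quotient of a closed parallelizable manifold by a finite group.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The tangent bundle of a hyperbolic manifold is very restricted.
Its rational Pontryagin classes vanish and, if the manifold is closed, it becomes stably trivial on a finite cover~\cite{DS75,Sul79}.
These restrictions can be lost in a quotient by a group with fixed points.
Gromov asked whether every closed smooth $n$-manifold is homeomorphic to the quotient of the hyperbolic $n$-space by a discrete group of isometries (see~\cite{Gro14} and the introduction of~\cite{PP12}).
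Hilden, Lozano, Montesinos, and Whitten showed that this holds for orientable $3$-manifolds~\cite{HLMW87}.
Panov and Petrunin showed that every finitely presented group is the fundamental group of a quotient of hyperbolic space~\cite{PP12}.
Charney and Davis~\cite{CD95}, and Ontaneda in the Riemannian setting~\cite{Ont20}, constructed negatively curved manifolds which map onto a given manifold and inherit its rational Pontryagin classes.
Their curvature is not constant, and their maps are not quotient maps of group actions.
Kapovich showed that every closed spin $4$-manifold is a connected summand of a conformally flat manifold~\cite{Kap04}.

Part of Gromov's question concerns only the tangent bundle.
The rational characteristic classes of a quotient of a hyperbolic manifold have to be produced by the branch locus.
Characteristic classes do obstruct branched covers of prescribed local type~\cite{Hir69,Bra80}, so they are natural candidates for an obstruction here.
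To isolate this part of the question, we allow incomplete metrics and we allow products with a Euclidean space.
In this article, we solve the resulting problem for all manifolds.

\begin{introthm}\label{introthm:hyperbolic}
Let $M$ be a closed connected smooth manifold.
There exist an integer $k$, a connected Riemannian manifold $H$ of constant curvature $-1$, a finite group $G$ of isometries of $H$, and a smooth map $H\rightarrow M\times\rr^k$ which induces a homeomorphism
\[
H/G\simeq M\times\rr^k.
\]
The same holds with curvature $0$ or $1$ in place of $-1$.
\end{introthm}

We do not answer Gromov's question in its original form: our metrics are incomplete, and we have no useful bound on $k$.
The theorem shows that a counterexample cannot be detected by an argument which ignores completeness and is stable under products with $\rr$.

If $M$ is stably parallelizable, Theorem~\ref{introthm:hyperbolic} holds with trivial $G$ by Hirsch's immersion theorem~\cite{Hir59}.
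For $M=\CP^d$, it follows from the classical description of $\CP^d$ as a quotient of a flat torus (see, e.g.,~\cite{Loo76}).
To the best of our knowledge, the general case was open.

We obtain $H$ by thickening a Galois branched cover of $M$.
Our covers are locally modeled on quotients by complex reflection groups, and we call them \emph{$G$-covers} (Definition~\ref{def:cover}).
The main step is to show that the equivariant normal bundle of such a cover can be prescribed.

\begin{introthm}\label{introthm:normal}
Let $M$ be a closed connected smooth manifold and let $\xi$ be a real vector bundle on $M$.
There exist a finite group $G$, a connected $G$-cover $\pi\colon P\rightarrow M$, a real representation $V$ of $G$, and an integer $a\geq 0$, with an isomorphism of $G$-vector bundles
\[
TP\oplus\pi^*\xi\oplus\rr^a\simeq P\times V.
\]
Here, $G$ acts trivially on $\rr^a$.
\end{introthm}

The proof reduces the structure group of a bundle to the normalizer of a maximal torus.
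By the splitting principle of Becker and Segal~\cite{Bec74,Seg73}, every real vector bundle is, up to trivial summands, the pull-back of a plane bundle by a map in the stable homotopy category.
Plane bundles are accounted for by the flat tori which cover projective spaces.
By the theorem of Barratt, Priddy, Quillen, and Segal, a stable map is an honest map to the plus construction of a space of unordered tuples.
The new point is that this plus construction maps to a manifold which carries a cover of the required kind.
To see this, we kill a perfect subgroup of the fundamental group by attaching handles with cone points of order two.
The use of torsion to kill loops in a quotient goes back to Armstrong~\cite{Arm68}, and is also the mechanism of~\cite{PP12}.

With some additional cyclic branching, we can remove the word ``stably'' from the case $\xi=0$ of Theorem~\ref{introthm:normal}, once the group action on the tangent bundle is forgotten.

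\begin{introthm}\label{introthm:parallelizable}
Let $M$ be a closed connected smooth manifold of dimension at least three.
There exist a finite group $G$ and a $G$-cover $P\rightarrow M$ such that $P$ is closed, connected, and parallelizable.
\end{introthm}

The statement fails for surfaces of negative Euler characteristic, since these are not quotients of the $2$-torus.
Theorem~\ref{introthm:normal} also has the following algebraic consequence.

\begin{introcor}\label{introcor:ci}
Let $M$ be a closed connected smooth manifold.
There exist a finite group $G$, an equivariant polynomial map $F\colon U\rightarrow W$ between real representations of $G$, and a compact invariant connected component $C$ of $F^{-1}(0)$, such that $F$ is a submersion along $C$ and $C/G$ is homeomorphic to $M$.
\end{introcor}

\section{Preliminaries}

In this section, we introduce branched covers and their framings, construct the basic examples, and collect the results from homotopy theory that we need.
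Manifolds are smooth, vector bundles are real, and representations are real, orthogonal, and finite-dimensional.
We use the same symbol for a representation and for the corresponding product bundle.
Groups always act trivially on $\rr^q$.
We write $\Sy_l$ and $\Al_l$ for the symmetric and alternating groups.
For two classes in the group $\KO(K)$ of a connected finite complex, we write $\xi\equiv\xi'$ if $\xi-\xi'$ is an integer.
We refer to~\cite{Bre72} for standard facts on smooth actions of finite groups, such as linear charts, tubular neighborhoods, and embeddings in representations.

\subsection{Branched covers}
In this subsection, we define the covers that we use and show that they can be pulled back.

\begin{notation}
Let $R\leqslant{\rm GL}_b(\cc)$ be a finite group generated by complex reflections which fixes no non-zero vector.
We allow $b=0$.
By~\cite{ST54,Che55}, the ring of invariants of $R$ is freely generated by $b$ homogeneous polynomials.
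They define a map $\sigma_R\colon\cc^b\rightarrow\cc^b$ which induces a homeomorphism $\cc^b/R\simeq\cc^b$.
There are no invariant linear forms, so the differential of $\sigma_R$ vanishes at the origin.
\end{notation}

\begin{definition}\label{def:cover}
Let $G$ be a finite group and let $N$ be a compact manifold, possibly with boundary.
A \emph{$G$-cover} of $N$ is a smooth map $\pi\colon P\rightarrow N$ from a compact $G$-manifold with the following properties:
\begin{enumerate}
\item $\pi$ induces a homeomorphism $P/G\simeq N$, and
\item for every $p\in P$, there are charts centered at $p$ and $\pi(p)$ in which the stabilizer $G_p$ is identified with a group $R$ as above, acting on the second factor of $\rr^a\times\cc^b$, and $\pi$ is the map ${\rm id}\times\sigma_R$.
\end{enumerate}
At boundary points, $\rr^a$ is replaced with a half-space.
We do not assume that $P$ is connected.
We denote by $N^\circ\subset N$ the open set over which $G$ acts freely.
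Its complement is the \emph{branch locus}.
\end{definition}

\begin{lemma}\label{lem:pull-back}
Let $\pi\colon P\rightarrow N$ be a $G$-cover and let $M$ be a closed manifold.
Let $f$ be a smooth map from $M$ to the interior of $N$ which is transverse to $\pi$.
Then $P_M:=M\times_N P\rightarrow M$ is a $G$-cover.
Furthermore, on $P_M$ there is an exact sequence of $G$-vector bundles
\begin{equation}\label{eq:fiber-product}
0\rightarrow TP_M\rightarrow TM\oplus TP\rightarrow TN\rightarrow 0,
\end{equation}
where we omit pull-backs from the notation.
\end{lemma}

\begin{proof}
Transversality implies that $P_M$ is a closed manifold and that~\eqref{eq:fiber-product} is exact.
The fibers of $P_M\rightarrow M$ are orbits, so the first condition of Definition~\ref{def:cover} holds.
Let $(x,p)\in P_M$ and choose charts at $p$ and $\pi(p)$ as in the second condition.
The image of $d\pi_p$ is $\rr^a\times\{0\}$.
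Thus, the $\cc^b$-component of $f$ is a submersion at $x$.
Choose a chart $\rr^{a'}\times\cc^b$ at $x$ in which this component is the second projection.
Near $(x,p)$, the manifold $P_M$ is then the set of triples $(u,w,z)\in\rr^{a'}\times\cc^b\times\cc^b$ with $w=\sigma_R(z)$.
The coordinates $(u,z)$ give the required chart.
\end{proof}

\subsection{Framings}
In this subsection, we attach a class in $\KO$-theory to a cover whose tangent bundle is embedded in a representation.

\begin{definition}\label{def:framing}
Let $\pi\colon P\rightarrow N$ be a $G$-cover and let $V$ be a representation of $G$.
A \emph{framing} of $\pi$ with values in $V$ is a continuous, equivariant, fiberwise injective bundle map $\phi\colon TP\rightarrow V$ such that $G_p$ acts trivially on $V/\phi(T_pP)$ for every $p\in P$.

Extending a basis of $V/\phi(T_pP)$ to local sections and averaging, we see that the cokernel of $\phi$ has an invariant frame near each orbit.
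Hence, it equals $\pi^*\nu$ for a vector bundle $\nu$ on $N$, which we call the \emph{normal bundle} of the framing.
The \emph{class} of the framed cover is
\[
c(\pi,\phi):=[TN]+[\nu]\in\KO(N).
\]
\end{definition}

\begin{remark}\label{rem:operations}
We will use the following operations on framed covers of a connected manifold.
\begin{enumerate}
\item Replacing $V$ with $V\oplus\rr^q$ replaces $\nu$ with $\nu\oplus\rr^q$.
\item Replacing $P$ with a connected component, and $G$ with its stabilizer, does not change $\nu$.
\item Assume that $G\leqslant S$ and that $V$ is a representation of the finite group $S$.
Then $S\times_G P\rightarrow N$ is an $S$-cover, and $[s,v]\mapsto s\phi(v)$ is a framing with the same normal bundle.
\item The product of framed covers of closed manifolds $N$ and $N'$ is a framed cover of $N\times N'$.
Its class is the sum of the pull-backs of the two classes.
\end{enumerate}
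\end{remark}

\begin{definition}
Let $M$ be a closed connected manifold.
A class $\xi\in\KO(M)$ is \emph{realizable} if $\xi\equiv c(\pi,\phi)$ for some framed cover of $M$.
\end{definition}

\begin{lemma}\label{lem:realizable}
Let $M$ be a closed connected manifold.
\begin{enumerate}
\item If $c\in\KO(N)$ is the class of a framed cover and $f\colon M\rightarrow N$ is continuous, then $f^*c$ is realizable.
\item The sum of two realizable classes on $M$ is realizable.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $c=c(\pi,\phi)$.
After a homotopy, we may assume that $f$ satisfies the hypotheses of Lemma~\ref{lem:pull-back}.
Embed $M$ in $\rr^q$, with normal bundle $\nu_M$.
Consider the composition
\[
TP_M\rightarrow TM\oplus TP\rightarrow\rr^q\oplus V.
\]
By~\eqref{eq:fiber-product}, its cokernel is the pull-back of the bundle $f^*TN\oplus\nu_M\oplus f^*\nu$ on $M$.
Hence, it is a framing, and its class is
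\[
[TM]+[\nu_M]+f^*([TN]+[\nu])=q+f^*c.
\]
This proves the first statement.
For the second, apply the first to a product cover of $M\times M$ and to the diagonal map.
\end{proof}

\begin{lemma}\label{lem:extension}
Let $\pi\colon P\rightarrow N$ be a $G$-cover.
Let $A\subset N$ be a subcomplex of a triangulation of $N$ which is a neighborhood of the branch locus.
Then, for $q$ large enough, every framing over $\pi^{-1}(A)$ with values in $V$ extends to a framing of $\pi$ with values in $V\oplus\rr^q$.
\end{lemma}

\begin{proof}
Let $n=\dim N$.
The closure of $N\setminus A$ is contained in $N^\circ$, where the condition on stabilizers is empty.
Over $N^\circ$, framings are the sections of a fiber bundle whose fiber is the space of injective linear maps $\rr^n\rightarrow V\oplus\rr^q$.
This space is $n$-connected for $q$ large enough, so there is no obstruction to extending a section.
\end{proof}

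\subsection{Covers of Dold manifolds}
In this subsection, we construct framed covers of the manifolds introduced by Dold in~\cite{Dol56}.

\begin{notation}\label{not:dold}
Fix $m\geq 2$.
For $d\geq 1$, we set
\[
Y_d:=(\CP^d\times S^m)/(\zz/2),
\]
where $\zz/2$ acts by complex conjugation on the first factor and by the antipodal map on the second.
Note that $\pi_1(Y_d)=\zz/2$.
The bundle $\mathcal{O}(1)$, with its conjugation, descends to a real plane bundle $\eta_d$ on $Y_d$.
It is the normal bundle of the embedding $\iota\colon Y_d\rightarrow Y_{d+1}$ given by a coordinate hyperplane.
\end{notation}

\begin{remark}\label{rem:universal}
The orthonormal frame bundle of $\eta_d$ is $S^{2d+1}\times S^m$.
Therefore, every plane bundle on a finite complex of dimension less than $\min\{d,m\}$ is a pull-back of $\eta_d$.
\end{remark}

\begin{proposition}\label{prop:dold}
For each $d\geq 1$, there is a framed $\Gamma_d$-cover $P_d\rightarrow Y_d$, with values in a representation $V_d$ and normal bundle $\nu_d$, such that:
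\begin{enumerate}
\item $V_d$ is a faithful permutation representation of $\Gamma_d$, and
\item the bundles $\zeta_d:=TY_d\oplus\nu_d$ satisfy $\iota^*\zeta_{d+1}\simeq\zeta_d\oplus\eta_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E=\cc/\zz[i]$ and
\[
A_d:=\{(x_0,\dots,x_d)\in E^{d+1}\mid x_0+\dots+x_d=0\}.
\]
The map $E^{d+1}\rightarrow{\rm Sym}^{d+1}E$ is an $\Sy_{d+1}$-cover, as it is locally a product of maps given by elementary symmetric functions.
By Abel's theorem, the fiber over $0$ of the sum map ${\rm Sym}^{d+1}E\rightarrow E$ is the projective space of $H^0(E,\mathcal{O}_E((d+1)[0]))$.
This fiber is transverse to the cover, because the sum map $E^{d+1}\rightarrow E$ is a submersion.
Its preimage is $A_d$.
Complex conjugation on $E$ induces an antilinear involution of the above space of sections, and we choose a basis fixed by this involution.
By Lemma~\ref{lem:pull-back}, we obtain an $\Sy_{d+1}$-cover $A_d\rightarrow\CP^d$ which commutes with complex conjugation.

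Set $\Gamma_d:=\Sy_{d+1}\times\zz/2$ and $P_d:=A_d\times S^m$.
Since $\zz/2$ acts freely on $S^m$, the map $P_d\rightarrow Y_d$ is a $\Gamma_d$-cover whose stabilizers lie in $\Sy_{d+1}$.
The tangent bundle of $A_d$ is the product bundle given by the hyperplane $\sum z_j=0$ of $\cc^{d+1}$.
Here, $\Gamma_d$ acts on $\cc^{d+1}$ by permutations and conjugation.
Fix an embedding $\RP^m\subset\rr^q$, independent of $d$.
Its differential gives an invariant injective bundle map $TS^m\rightarrow\rr^q$.
Together, these define an equivariant injective bundle map
\[
TP_d\rightarrow V_d:=\cc^{d+1}\oplus\rr^q.
\]
The group $\Gamma_d$ permutes the real basis $\{(1\pm i)e_j\}$ of $\cc^{d+1}$ faithfully, which gives (1).

The cokernel is the sum of $\cc$, on which $\Sy_{d+1}$ acts trivially, and the pull-back of the normal bundle of $\RP^m$.
Thus, we have a framing, and $\nu_d$ is the pull-back of a bundle on $\RP^m$ which does not depend on $d$.
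In particular, $\iota^*\nu_{d+1}\simeq\nu_d$.
Since $\iota^*TY_{d+1}\simeq TY_d\oplus\eta_d$, we obtain (2).
\end{proof}

\subsection{Stable maps}
In this subsection, we state two classical results from stable homotopy theory in the form that we need.

\begin{notation}
A \emph{stable map} from a finite complex $K$ to a finite complex $Y$ is a homotopy class of maps of spectra $\Sigma^\infty K_+\rightarrow\Sigma^\infty Y_+$.
Equivalently, it is a homotopy class of maps from $K$ to $Q(Y_+):=\Omega^\infty\Sigma^\infty Y_+$.
Stable maps form an abelian group.
We regard $\KO$ as the degree zero part of the cohomology theory defined by the Whitney sum of vector bundles~\cite{Seg74}.
A stable map $s$ then induces a homomorphism $s^*\colon\KO(Y)\rightarrow\KO(K)$, which is additive in $s$.
\end{notation}

The next proposition is Becker's real version~\cite{Bec74} of a theorem of Segal~\cite{Seg73}.
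We recall how it follows from the transfer.

\begin{proposition}\label{prop:becker}
Let $\xi$ be a vector bundle of rank $2r>0$ on a closed manifold $M$.
There exist a finite complex $L$, a plane bundle $\eta$ on $L$, and a stable map $t$ from $M$ to $L$, such that $t^*[\eta]=[\xi]$.
\end{proposition}

\begin{proof}
The normalizer of a maximal torus in ${\rm O}(2r)$ is ${\rm O}(2)\wr\Sy_r$.
Let $p\colon B\rightarrow M$ be the quotient of the orthonormal frame bundle of $\xi$ by this normalizer.
The fiber of $p$ has Euler characteristic one.
By~\cite{BG75}, there is a stable map $\tau$ from $M$ to $B$ such that $p\tau$ induces the identity in integral homology.
Hence, $p\tau$ is a stable equivalence, and $u:=\tau(p\tau)^{-1}$ satisfies $u^*p^*[\xi]=[\xi]$.

A point of $B$ is an unordered orthogonal decomposition of a fiber of $\xi$ into $r$ planes.
The choice of one of these planes defines an $r$-sheeted covering $L\rightarrow B$ and a plane bundle $\eta$ on $L$ whose direct image is $p^*\xi$.
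The transfer of this covering is a stable map $\tau'$ from $B$ to $L$, and it induces the direct image on $\KO$ (see~\cite{KP72} and~\cite[Chapter 4]{Ada78}).
We take $t=\tau'u$.
\end{proof}

\begin{notation}\label{not:powers}
Let $Y$ be a connected finite complex with base point $y_0$.
We set
\[
X_k:=(Y^k\times E\Sy_k)/\Sy_k.
\]
The point $(y_0,\dots,y_0)$ defines an inclusion $B\Sy_k\subset X_k$.
Adding $y_0$ as a last coordinate gives maps $X_k\rightarrow X_{k+1}$, and we denote their mapping telescope by $X_\infty$.
For a vector bundle $\zeta$ on $Y$, the product $\zeta^k$ descends to a vector bundle $\zeta^{(k)}$ on $X_k$.
We let
\[
\theta_\zeta\colon Q(Y_+)\rightarrow\zz\times B{\rm O}
\]
be the infinite loop map which extends the classifying map of $\zeta$.
Thus, $s^*[\zeta]$ is classified by $\theta_\zeta\circ s$ for every map $s\colon K\rightarrow Q(Y_+)$.
We write $Q_0$ for the component of zero in $Q(Y_+)$.
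\end{notation}

A map of connected complexes is \emph{acyclic} if it induces an isomorphism in homology for every local system on the target.
An acyclic map is surjective on fundamental groups and its kernel is perfect.
Two acyclic maps with the same source and the same kernel differ by a homotopy equivalence of their targets~\cite{HH79}.

The following is the theorem of Barratt, Priddy, Quillen, and Segal~\cite{BP72,Seg74}, combined with the acyclic form of the group completion theorem~\cite{MS76,RW13}.
The last assertion expresses that $\theta_\zeta$ is the group completion of the map $\bigsqcup X_k\rightarrow\bigsqcup B{\rm O}(n)$ which classifies the bundles $\zeta^{(k)}$.

\begin{theorem}\label{thm:bpqs}
There is an acyclic map $\alpha\colon X_\infty\rightarrow Q_0$.
For every vector bundle $\zeta$ on $Y$, the restriction of $\theta_\zeta\circ\alpha$ to $X_k$ classifies $[\zeta^{(k)}]-k\,{\rm rank}(\zeta)$.
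\end{theorem}

\begin{notation}\label{not:Z}
Let $Z$ be the complement of an open ball in the Poincar\'e homology sphere.
It has the homology of a point.
Its fundamental group is perfect, is generated by two elements, and surjects onto $\Al_5$.
This surjection defines a map $z\colon Z\rightarrow B\Sy_5\subset X_5$.
We use the same letter for its compositions with the maps to $X_k$ and $X_\infty$.
We write $CZ$ for the cone over $Z$.
\end{notation}

\begin{lemma}\label{lem:plus}
Assume that $\pi_1(Y)$ is abelian.
Then $\alpha$ extends to a homotopy equivalence $X_\infty\cup_z CZ\rightarrow Q_0$.
\end{lemma}

\begin{proof}
Write $\Pi:=\pi_1(X_\infty)=\big(\bigoplus_{j\geq 1}\pi_1(Y)\big)\rtimes\Sy_\infty$.
The kernel of $\pi_1(\alpha)$ is perfect and $\pi_1(Q_0)$ is abelian, so this kernel is $[\Pi,\Pi]$.

Since $Z$ has the homology of a point, the inclusion $X_\infty\rightarrow X_\infty\cup_z CZ$ is acyclic.
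Its kernel on fundamental groups is the normal closure of $\Al_5$ in $\Pi$.
This subgroup lies in $[\Pi,\Pi]$ because $\Al_5$ is perfect.
It contains $\Al_\infty$ and all the elements $(g,g^{-1},1,1,\dots)$, which are commutators with a $3$-cycle.
Hence, the quotient of $\Pi$ by this subgroup is abelian.
We conclude that the two acyclic maps have the same kernel.
\end{proof}

\section{Covers with prescribed normal bundle}

In this section, we show that every class in $\KO(M)$ is realizable and deduce Theorem~\ref{introthm:normal}.
We start with the handle attachment which takes the place of the plus construction.
It relies on the fact that a double transposition acts on $\rr^l$ as a rotation of order two about a subspace of codimension two.

\begin{proposition}\label{prop:handles}
Let $N$ be a closed connected manifold of dimension $n\geq 3$.
Let $c\in\KO(N)$ be the class of a framed $G$-cover with values in a faithful permutation representation $V$ of dimension $l\geq 5$.
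Let $z\colon Z\rightarrow N^\circ$ be a continuous map.
Then there exist a compact manifold $N'$, a framed cover of $N'$ with class $c'$, and a map $j\colon N\rightarrow N'$, such that:
\begin{enumerate}
\item $j^*c'\equiv c$, and
\item $j\circ z$ is null-homotopic.
\end{enumerate}
\end{proposition}

\begin{proof}
The action on $V$ identifies $G$ with a subgroup of $\Sy_l$.
By Remark~\ref{rem:operations}(3), we may assume that $G=\Sy_l$.
Let $\pi\colon P\rightarrow N$ be the cover and let $\phi$ be the framing.

First, we construct $N'$.
Choose disjoint embedded circles $\gamma_1,\gamma_2\subset N^\circ$ which are freely homotopic in $N^\circ$ to the images of two generators of $\pi_1(Z)$.
Every homomorphism $\pi_1(Z)\rightarrow\zz/2$ is trivial.
Hence, each $\gamma_i$ preserves orientation, and the monodromy of $\pi$ along $\gamma_i$ is an even permutation $g_i$.
In particular, the circles have disjoint tubular neighborhoods $S^1\times D^{n-1}\subset N^\circ$.
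Let $N'$ be obtained from $N\times[0,1]$ by attaching two handles $D^2\times D^{n-1}$ along these neighborhoods in $N\times\{1\}$.
Let $j$ be the inclusion of $N\times\{0\}$.

Now, we extend the cover.
Since $l\geq 5$, the group $\Al_l$ is generated by double transpositions.
Write $g_i$ as a product $t_1\cdots t_s$ of double transpositions.
There is an $\Sy_l$-cover $D_i\rightarrow D^2$ which is branched at $s$ interior points with local monodromies $t_1,\dots,t_s$, and whose monodromy along the boundary is $g_i$.
Its local model at a ramification point is $w\mapsto w^2$.
The principal bundles $\partial D_i\times D^{n-1}$ and $P$ are isomorphic over the attaching region $S^1\times D^{n-1}$.
Thus, we can glue $D_i\times D^{n-1}$ to $P\times[0,1]$.
The corners lie outside the branch locus, so a smoothing of the corners of $N'$ lifts.
We obtain an $\Sy_l$-cover $\pi'\colon P'\rightarrow N'$.

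Next, we extend the framing.
Let $q\geq n$.
On $P\times[0,1]$, we use the framing
\[
\phi\oplus{\rm id}\colon TP\oplus\rr\rightarrow V\oplus\rr\subset V\oplus\rr^q.
\]
Let $\Delta\subset D^2$ be a small closed disk around a branch point with local monodromy $t$.
The preimage of $\Delta\times D^{n-1}$ is
\[
\Sy_l\times_{\langle t\rangle}(D^2\times D^{n-1}),
\]
where $t$ acts by $-1$ on $D^2$ and trivially on $D^{n-1}$.
The $(-1)$-eigenspace of $t$ in $V$ is a plane.
Map the tangent plane of $D^2$ onto this eigenspace by a fixed isomorphism, and map the tangent space of $D^{n-1}$ into $\rr^q$ by a fixed injection.
This map commutes with $t$, and $t$ acts trivially on its cokernel.
So it induces a framing over $\Delta\times D^{n-1}$.
We have defined a framing over a neighborhood of the branch locus of $\pi'$ which contains $N\times[0,1]$.
By Lemma~\ref{lem:extension}, it extends to a framing of $\pi'$ after increasing $q$.
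Its class satisfies $j^*c'=c+q$, which proves (1).

Finally, the circles $j(\gamma_i)$ are null-homotopic.
Hence, $j\circ z$ is trivial on fundamental groups, and it lifts to the universal cover $\widetilde{N}'$.
The obstructions to a null-homotopy of the lift lie in the groups $H^i(Z,\pi_i(\widetilde{N}'))$ with $i\geq 2$.
These groups have constant coefficients, so they vanish.
This proves (2).
\end{proof}

The following proposition upgrades Lemma~\ref{lem:realizable}(1) from maps to stable maps, in the case of the covers of Proposition~\ref{prop:dold}.

\begin{proposition}\label{prop:stable}
Let $M$ be a closed connected manifold and let $s$ be a stable map from $M$ to $Y_d$.
Then $s^*[\zeta_d]$ is realizable.
\end{proposition}

\begin{proof}
We write $Y=Y_d$ and $\zeta=\zeta_d$.
We use Notation~\ref{not:powers} with a base point $y_0\in Y^\circ$.
Subtracting from $s$ a multiple of the constant map to $y_0$ changes $s^*[\zeta]$ by an integer.
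Hence, we may assume that $s$ is represented by a map $M\rightarrow Q_0$.

By Lemma~\ref{lem:plus}, this map factors up to homotopy through $X_\infty\cup_z CZ$.
Since $M$ is compact, it factors through $X_k\cup_z CZ$ for some $k\geq 5$.
Let $F_r$ be the Stiefel manifold of orthonormal $k$-frames in $\rr^r$, on which $\Sy_k$ acts freely by permuting the vectors.
We may take $E\Sy_k=\bigcup_r F_r$.
Using compactness again, for $r$ large enough the map factors through $N\cup_z CZ$, where
\[
N:=(Y^k\times F_r)/\Sy_k,
\]
and $z$ takes values in the submanifold $F_r/\Sy_k\subset N$ defined by $(y_0,\dots,y_0)$.
Let $h\colon M\rightarrow N\cup_z CZ$ be the resulting map, and let $\theta\in\KO(N\cup_z CZ)$ be the class induced by $\theta_\zeta$.
By Theorem~\ref{thm:bpqs}, we have
\begin{equation}\label{eq:theta}
h^*\theta=s^*[\zeta]\quad\text{and}\quad\theta|_N\equiv[\zeta^{(k)}].
\end{equation}

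We claim that $[\zeta^{(k)}]$ is, up to an integer, the class of a framed cover of $N$.
The group $G:=\Gamma_d\wr\Sy_k$ acts on $P_d^k\times F_r$ with quotient $N$.
Since $\Sy_k$ acts freely on $F_r$, the quotient map is locally the product of $k$ copies of $P_d\rightarrow Y$ and an identity map.
So it is a $G$-cover, and $z(Z)\subset N^\circ$ by the choice of $y_0$.
Embed $B:=F_r/\Sy_k$ in $\rr^q$, with normal bundle $\nu_B$.
The framings of the $k$ factors and the differential of $F_r\rightarrow B\subset\rr^q$ define a framing with values in $V_d^{\oplus k}\oplus\rr^q$.
This is a faithful permutation representation of $G$.
The normal bundle of the framing is $\nu_d^{(k)}\oplus\nu_B$, while $TN\simeq(TY)^{(k)}\oplus TB$.
Therefore, its class is $c=[\zeta^{(k)}]+q$, as claimed.

Let $j\colon N\rightarrow N'$ and $c'$ be given by Proposition~\ref{prop:handles}.
Since $j\circ z$ is null-homotopic, $j$ extends to a map $J\colon N\cup_z CZ\rightarrow N'$.
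By~\eqref{eq:theta}, the classes $J^*c'$ and $\theta$ agree on $N$ up to an integer.
The quotient $(N\cup_z CZ)/N$ is the suspension of $Z$, which is contractible.
So the restriction $\KO(N\cup_z CZ)\rightarrow\KO(N)$ is injective, and $J^*c'\equiv\theta$.
We conclude that
\[
s^*[\zeta]\equiv(J\circ h)^*c'.
\]
This class is realizable by Lemma~\ref{lem:realizable}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:normal}]
Let $\xi'$ be the sum of $TM\oplus\xi$ and a trivial bundle, chosen so that its rank is even and positive.
By Proposition~\ref{prop:becker}, we can write $[\xi']=t^*[\eta]$, where $\eta$ is a plane bundle on a finite complex $L$.
Choose $d,m>\dim L+1$.
By Remark~\ref{rem:universal}, the bundle $\eta$ is a pull-back of $\eta_d$.
Thus, there is a stable map $s$ from $M$ to $Y_d$ with $s^*[\eta_d]=[\xi']$.
By Proposition~\ref{prop:dold}(2), we have
\[
[\xi']=s^*\big(\iota^*[\zeta_{d+1}]-[\zeta_d]\big)=(\iota s)^*[\zeta_{d+1}]+(-s)^*[\zeta_d].
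\]
Both terms on the right are realizable by Proposition~\ref{prop:stable}.
So $[\xi']$ is realizable by Lemma~\ref{lem:realizable}(2).

Let $\pi\colon P\rightarrow M$ be a framed cover whose class is $[\xi']$ up to an integer.
By Remark~\ref{rem:operations}(2), we may assume that $P$ is connected.
Let $V'$ be the representation in which the framing takes values, and let $\nu$ be its normal bundle.
We have $[\nu]\equiv[\xi]$, so $\nu\oplus\rr^b\simeq\xi\oplus\rr^a$ for some $a$ and $b$.
Then
\[
TP\oplus\pi^*\xi\oplus\rr^a\simeq TP\oplus\pi^*\nu\oplus\rr^b\simeq V'\oplus\rr^b,
\]
and we take $V=V'\oplus\rr^b$.
\end{proof}

\section{Finite quotients of hyperbolic and parallelizable manifolds}

In this section, we deduce the remaining statements of the introduction.
Throughout, $\pi\colon P\rightarrow M$ is a connected $G$-cover given by Theorem~\ref{introthm:normal} for $\xi=0$.
Thus, there is an equivariant injective bundle map $\phi\colon TP\rightarrow V$ with cokernel $\rr^a$.
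By approximating and averaging, we may assume that $\phi$ is smooth.

\begin{lemma}\label{lem:immersion}
For some $q$, there is an equivariant immersion $I\colon P\rightarrow V\oplus\rr^q$ whose normal bundle is equivariantly isomorphic to $\rr^{a+q}$.
\end{lemma}

\begin{proof}
Let $x\in M$ and let $p\in\pi^{-1}(x)$.
Choose a $G_p$-equivariant chart from a small neighborhood of $p$ to $T_pP$ whose differential at $p$ is the identity.
Compose it with $\phi_p$ and extend the result equivariantly.
We obtain an equivariant map $f_x\colon\pi^{-1}(O_x)\rightarrow V$, where $O_x$ is an open neighborhood of $x$.
Its differential equals $\phi$ along $\pi^{-1}(x)$.
Shrinking $O_x$, we may assume that
\[
|df_x(v)-\phi(v)|<|\phi(v)|
\]
for every non-zero vector $v$ tangent to $\pi^{-1}(O_x)$.

Let $\{\rho_x\}$ be a finite smooth partition of unity on $M$ subordinate to the sets $O_x$.
The map $f:=\sum_x(\rho_x\circ\pi)f_x$ is equivariant.
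If $v\neq 0$ lies in the kernel of $d\pi$, then $df(v)$ is a convex combination of the vectors $df_x(v)$.
Hence,
\begin{equation}\label{eq:close}
|df(v)-\phi(v)|<|\phi(v)|.
\end{equation}
Choose an embedding $e\colon M\rightarrow\rr^q$ and set $I:=(f,e\circ\pi)$.
For $t\in[0,1]$, consider the equivariant bundle maps
\[
\big((1-t)\phi+t\,df,\ d(e\circ\pi)\big)\quad\text{and}\quad\big(\phi,\ t\,d(e\circ\pi)\big)
\]
from $TP$ to $V\oplus\rr^q$.
The first is injective by~\eqref{eq:close}, and the second is injective because $\phi$ is.
Therefore, $I$ is an immersion and $dI$ is homotopic to $(\phi,0)$ through equivariant injective maps.
Its cokernel is then isomorphic to the cokernel of $(\phi,0)$, which is $\rr^{a+q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:hyperbolic}]
Let $I$ be as in Lemma~\ref{lem:immersion} and set $k:=a+q$.
There are smooth equivariant maps $n_1,\dots,n_k\colon P\rightarrow V\oplus\rr^q$ which form a basis of the normal space of $I$ at each point.
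Let $D\subset\rr^k$ be a small open ball around the origin and set $H:=P\times D$.
The map
\[
\Psi\colon H\rightarrow V\oplus\rr^q,\qquad\Psi(p,u)=I(p)+\sum_{i=1}^k u_in_i(p),
\]
is an equivariant local diffeomorphism with bounded image.
After rescaling, we may assume that its image lies in the open unit ball.
The group $G$ acts orthogonally on this ball, so it preserves the Poincar\'e metric.
The pull-back of this metric by $\Psi$ is a $G$-invariant metric of constant curvature $-1$ on $H$.
The map $\pi\times{\rm id}$ induces a homeomorphism $H/G\simeq M\times D$, and $D$ is diffeomorphic to $\rr^k$.
For curvature $0$ or $1$, we use a rotationally symmetric metric of that curvature on the ball.
\end{proof}

For Theorem~\ref{introthm:parallelizable}, we add cyclic branching inside small balls.

\begin{lemma}\label{lem:cyclic}
Let $n=\dim M\geq 3$.
Let $\Sigma_1,\Sigma_2\subset\rr^{n-1}$ be the boundaries of two compact smooth domains, and let $m_1,m_2\geq 2$ be integers.
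There exist smooth functions $h_1,h_2\colon M\rightarrow\cc$, having $0$ as a regular value, whose zero sets are disjoint, lie in $M^\circ$, and are diffeomorphic to $\Sigma_1$ and $\Sigma_2$.
For such functions, the manifold
\[
P':=\{(p,w_1,w_2)\in P\times\cc^2\mid w_j^{m_j}=h_j(\pi(p))\text{ for }j=1,2\}
\]
is a stably parallelizable $G'$-cover of $M$, where $G'=G\times\zz/m_1\times\zz/m_2$.
Furthermore,
\begin{equation}\label{eq:euler}
\frac{\chi(P')}{|G'|}=\frac{\chi(P)}{|G|}-\sum_{j=1}^2\left(1-\frac{1}{m_j}\right)\chi(\Sigma_j).
\end{equation}
\end{lemma}

\begin{proof}
Choose two disjoint open balls in $M^\circ$ and identify each with $\rr^{n-1}\times\rr$.
Let $g_j\colon\rr^{n-1}\rightarrow\rr$ be a function which equals $1$ outside a compact set and has $\Sigma_j$ as a regular zero set.
Let $\beta$ be a compactly supported function on $\rr$ which equals $1$ near $0$.
Let $\psi_j$ be a real compactly supported function which equals $1$ near the support of $\beta(y)(g_j(x)-1)$.
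On the $j$-th ball, set
\[
h_j(x,y):=1+\beta(y)(g_j(x)-1)+\sqrt{-1}\,\psi_j(x,y)\,y,
\]
and extend $h_j$ by $1$ to $M$.
It vanishes exactly on $\Sigma_j\times\{0\}$, and $0$ is a regular value.

The manifold $P'$ is the regular zero set of a map $P\times\cc^2\rightarrow\cc^2$.
Since $P$ is stably parallelizable, so is $P'$.
Near the zero set of $h_j$, the map $\pi$ is unbranched and $P'\rightarrow M$ has local model $w\mapsto w^{m_j}$.
Away from the two zero sets, $P'\rightarrow P$ is an unbranched covering of degree $m_1m_2$ which preserves stabilizers.
So $P'\rightarrow M$ is a $G'$-cover.
Its fibers over the zero set of $h_j$ have $|G'|/m_j$ points.
Now~\eqref{eq:euler} follows from the additivity of the Euler characteristic with compact supports.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:parallelizable}]
Let $n=\dim M$.
If $X$ is a closed connected stably parallelizable $n$-manifold, then $TX\oplus\rr$ is trivial.
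A trivialization gives a Gauss map $\gamma\colon X\rightarrow S^n$ with $\gamma^*TS^n\simeq TX$.
By Hopf's theorem, the homotopy class of $\gamma$ is determined by its degree.

Assume that $n$ is even.
In this case $\chi(X)=2\deg\gamma$, so $X$ is parallelizable whenever $\chi(X)=0$.
The boundary of a regular neighborhood of a finite graph $T\subset\rr^{n-1}$ has Euler characteristic $2\chi(T)$, which can be any even integer.
Hence, we can apply Lemma~\ref{lem:cyclic} with
\[
m_1=2|G|,\qquad\chi(\Sigma_1)=-2\chi(P),\qquad m_2=2,\qquad\chi(\Sigma_2)=4\chi(P).
\]
By~\eqref{eq:euler}, we have $\chi(P')=0$.
The group $G'$ permutes the components of $P'$ transitively, so each has Euler characteristic zero.
Any component, with the action of its stabilizer, is a parallelizable cover of $M$.

Assume that $n$ is odd.
In the homotopy sequence of the fibration $S^n\rightarrow B{\rm SO}(n)\rightarrow B{\rm SO}(n+1)$, the class of $TS^{n+1}$ maps to its Euler number $2\in\pi_n(S^n)$.
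So the class of $TS^n$ in $\pi_n(B{\rm SO}(n))$ has order at most two.
It follows that $X$ is parallelizable whenever it has a Gauss map of even degree.
Apply Lemma~\ref{lem:cyclic} with $m_1=m_2=2$ and with two spheres $\Sigma_1$ and $\Sigma_2$.
The manifold $P'$ is connected, because $P$ is connected and the local monodromies of $P'\rightarrow P$ generate $(\zz/2)^2$.
The function $(h_1h_2)\circ\pi$ has $0$ as a regular value, so
\[
P'':=\{(p,w)\in P\times\cc\mid w^2=h_1(\pi(p))h_2(\pi(p))\}
\]
is a stably parallelizable manifold.
Since $w_1$ and $w_2$ have no common zero on $P'$, the map
\[
P'\rightarrow P'',\qquad(p,w_1,w_2)\mapsto(p,w_1w_2),
\]
is an unbranched double covering.
Its composition with a Gauss map of $P''$ is a Gauss map of $P'$ of even degree.
Thus, $P'$ is parallelizable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{introcor:ci}]
Let $I$ be as in Lemma~\ref{lem:immersion}, and let $I'$ be an equivariant embedding of $P$ in a representation $U'$.
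Then $(I,I')$ embeds $P$ in $U:=V\oplus\rr^q\oplus U'$ with normal bundle $W:=\rr^{a+q}\oplus U'$.
A closed invariant tubular neighborhood $T$ of $P$ is therefore the product of $P$ and a closed ball in $W$.
The projection $F_0\colon T\rightarrow W$ is an equivariant submersion with zero set $P$.
Approximate $F_0$ in the $C^1$ topology by a polynomial map and average over $G$.
We obtain an equivariant polynomial map $F\colon U\rightarrow W$ such that, for every $t\in[0,1]$, the map $(1-t)F_0+tF$ is a submersion on $T$ with no zeros on $\partial T$.
The zero sets of these maps form a proper smooth family of $G$-manifolds over $[0,1]$.
By Ehresmann's theorem, applied with an invariant vector field, $C:=F^{-1}(0)\cap T$ is equivariantly diffeomorphic to $P$.
It is compact and connected, and it lies in the interior of $T$.
So it is a connected component of $F^{-1}(0)$, and $C/G\simeq M$.
\end{proof}

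\end{document}
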